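\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\sg}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bb}{\mathcal{B}}

\begin{document}

\title{On posets of symmetric bases of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the partially ordered sets that arise from the symmetric bases
of a Banach space, taken modulo equivalence and ordered by domination. They
are the quotients of the analytic subsets of $\nn^\nn$ under the relation
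$\sup_k(a(k)-b(k))<\infty$, and each of them is realized by a superreflexive
space. The countable ones are realized by Orlicz sequence spaces. In
particular, there is an Orlicz sequence space with exactly two symmetric bases.
\end{abstract}

\maketitle

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}: 46B15, 46B45, 03E15.}


\section{Introduction}

Let $X$ be a Banach space with a symmetric basis. We write $\Sym(X)$ for the
set of normalized symmetric bases of $X$, with equivalent bases identified,
and we order it by domination. For $c_0$ and $\ell_p$ this set is a singleton.
J. Lindenstrauss and L. Tzafriri \cite{LT1} found that it can be larger for an
Orlicz sequence space $\ell_M$. They later showed that it is uncountable
whenever $M$ is minimal and not equivalent to a power (see \cite[\S 4.b]{LT2}),
and they asked whether a space can have more than one, but only countably many,
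symmetric bases (see \cite[\S 3.b]{LT2}). By a special construction, C. J. Read
\cite{Re} obtained spaces with exactly two, and indeed with any prescribed
countable number of, symmetric bases. (For unitary ideals, in contrast, the
symmetric structure is always unique, by recent work of T. Guo and J. Huang
\cite{GH}.)

We are concerned with two problems that remain after Read's theorem.
\begin{problem}
\label{pr1} Can an Orlicz sequence space have more than one, but only countably
many, symmetric bases?
\end{problem}
\begin{problem}
\label{pr2} Which partially ordered sets are of the form $\Sym(X)$?
\end{problem}

The wording of these problems is ours, and we know of no earlier solution to
either. The first is the question of Lindenstrauss and Tzafriri for the class
of spaces that prompted it. The second has a much studied counterpart for
spreading models of weakly null sequences. These form a semilattice
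\cite{AOST}. The countable semilattices that occur were described in
\cite{DOS} and \cite{LeT}, and P. Dodos \cite{D} proved that, in a separable
space, an uncountable one contains an antichain of cardinality $2^{\aleph_0}$.
For symmetric basic sequences in Orlicz spaces see \cite{Sa}.

To state the answer to Problem \ref{pr2}, for $a,b\in\nn^\nn$ put
\[ a\preceq b \ \Leftrightarrow\ \sup_k\big(a(k)-b(k)\big)<\infty, \]
and write $a\approx b$ if $a\preceq b$ and $b\preceq a$. For every
$A\subseteq\nn^\nn$ the quotient $A/{\approx}$ is partially ordered by $\preceq$.
\begin{thm}
\label{t1} For a nonempty partially ordered set $P$ the following are equivalent.
\begin{enumerate}
\item[(1)] $P$ is isomorphic to $\Sym(X)$ for some Banach space $X$.
\item[(2)] $P$ is isomorphic to $\Sym(X)$ for some superreflexive Banach space $X$.
\item[(3)] $P$ is isomorphic to $A/{\approx}$ for some analytic set $A\subseteq\nn^\nn$.
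\end{enumerate}
\end{thm}
Problem \ref{pr1} has an affirmative answer, in the following strong form.
\begin{thm}
\label{t2} Every nonempty countable partially ordered set is isomorphic to
$\Sym(\ell_M)$ for some superreflexive Orlicz sequence space $\ell_M$.
\end{thm}
In the spaces that we construct, every subsymmetric basis is symmetric.
The two theorems have the following consequences.
\begin{cor}
\label{c1} Let $X$ be a Banach space with a symmetric basis.
\begin{enumerate}
\item[(a)] The cardinality of $\Sym(X)$ is one of $1,2,3,\dots,\aleph_0,2^{\aleph_0}$.
Each of these values is attained by an Orlicz sequence space.
\item[(b)] If $\Sym(X)$ contains a strictly monotone sequence of length $\omega_1$,
then it contains an antichain of cardinality $2^{\aleph_0}$.
\end{enumerate}
However,
\begin{enumerate}
\item[(c)] every nonempty analytic subset of $\rr$ is order isomorphic to
$\Sym(Y)$ for some superreflexive space $Y$.
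\end{enumerate}
\end{cor}
Thus, unlike spreading models, the symmetric bases of a space can be uncountable
in number and pairwise comparable.

The implication (1)$\Rightarrow$(3) of Theorem \ref{t1} is a coding argument
of the kind used in \cite{Ro} and \cite{D}. The work lies in the converse. We
use the classical way of producing isomorphic Orlicz spaces, due to K. J.
Lindberg \cite{Li} and to Lindenstrauss and Tzafriri: if each of two Orlicz
functions reappears in the other at arbitrarily small scales, then the
decomposition method applies. The new point is that every reappearance is
\textit{lowered} by a positive constant. Lowering does not change the
equivalence class. On the other hand, any given feature of the function survives
only boundedly many nested reappearances, and this allows us to list all
symmetric bases. To reach analytic sets we index the reappearances by a tree and
let them act together only along its branches. This device, and the Ramsey
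argument that goes with it, are in the spirit of the Baire sums of \cite{AD}.

Section 2 contains two facts on symmetric norms, and the coding is done in \S 3.
The spaces are defined in \S 4. Their symmetric bases are determined in \S 5,
which completes the proofs of Theorems \ref{t1} and \ref{t2}. Corollary
\ref{c1} is proved in \S 6.
\medskip

\noindent \textbf{Notations.} We let $\nn=\{1,2,\dots\}$. Scalars are real and
logarithms are to the base $2$. The unit vectors of $c_{00}$ are denoted by
$e_i$. A sequence $(x_n)$ is dominated by $(y_n)$ if
$\|\sum\xi_nx_n\|\leq C\|\sum\xi_ny_n\|$ for some $C$ and all $\xi\in c_{00}$.
A basis is subsymmetric if it is unconditional and equivalent to all its
subsequences; these equivalences are then uniform. A tree on $\nn$ is a set $T$
of finite sequences closed under initial segments, and $[T]$ is its set of
infinite branches. We write $|t|$ for the length of $t$, $t|k$ for its initial
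segment of length $k$, and $s\sqsubseteq t$ if $s$ is an initial segment of $t$
(possibly equal to $t$). For background see \cite{Ke}, \cite{LT2} and \cite{LT3}.


\section{Weights and symmetric norms}

A \textit{weight} is a function $w:\rr\to[1,\infty)$ such that $w=1$ on
$(-\infty,0]$ and $\log w$ is $\frac12$-Lipschitz. Given a nonempty set $W$ of
weights, for $x\in c_{00}$ we put
\[ \rho_w(x)=\sum_{i\in\supp x}|x(i)|^2\,w\Big(\log\frac{1}{|x(i)|}\Big)
\quad\text{and}\quad \rho(x)=\sup_{w\in W}\rho_w(x). \]
Then $\rho(x)\geq\sum_i|x(i)|^2$. The functional $\rho$ is increasing in $|x|$
and subadditive on disjointly supported vectors, and
\[ c^{3/2}\rho(x)\leq\rho(cx)\leq c^{5/2}\rho(x)\qquad (c\geq1). \]
For $x\neq0$ let $\|x\|$ be the unique $\lambda>0$ with $\rho(x/\lambda)=1$.
We shall constantly use that
\begin{equation}
\label{e1} \rho(x) \text{ lies between } \|x\|^{3/2} \text{ and } \|x\|^{5/2}.
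\end{equation}
\begin{fact}
\label{f1} The functional $\|\cdot\|$ is equivalent to a norm for which $(e_i)$
is $1$-symmetric. If $W$ is a singleton, the completion is an Orlicz sequence space.
\end{fact}
\begin{proof}
For $w\in W$ let $N_w(s)=s^2w(\log\frac1s)$ and $M_w(s)=\int_0^sN_w(r)\,\frac{dr}{r}$.
Since $N_w(r)/r$ is increasing, $M_w$ is convex. Moreover
$\frac25N_w\leq M_w\leq\frac23N_w$, so $M_w$ satisfies the $\Delta_2$-condition.
The gauge of the convex set $\{x:\sup_w\sum_iM_w(|x(i)|)\leq1\}$ is the
required norm.
\end{proof}
All our statements are isomorphic, so we keep computing with $\|\cdot\|$.

The next lemma allows us to discard coordinates of a subsymmetric basis.
Reductions of this type are standard in the study of complemented block
sequences; see, for instance, \cite{CK}.
\begin{lem}
\label{l1} Let $X$ be a reflexive space with a $1$-unconditional basis $(e_i)$,
and let $(y_n)$ be a seminormalized subsymmetric basis of $X$. Then there are a
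bounded block sequence $(u_n)$ of $(e_i)$ and functionals $v_n\in X^*$ such that
the measures
\[ \nu_n(J)=\sum_{i\in J}|u_n(i)v_n(i)| \qquad (J\subseteq\supp u_n) \]
have total mass at least $\frac12$ and have the following property.

Let $\Lambda\subseteq\nn$ be infinite, let $D\geq1$, and let
$J_n\subseteq\supp u_n$ satisfy $\inf_{n\in\Lambda}\nu_n(J_n)>0$. If $z_n$ is
supported by $J_n$ and $D^{-1}|u_n(i)|\leq z_n(i)\leq D|u_n(i)|$ for $i\in J_n$,
then $(z_n)_{n\in\Lambda}$ is equivalent to $(y_n)$.
\end{lem}
\begin{proof}
By reflexivity, $(y_n)$ and its biorthogonal sequence $(y_n^*)$ are weakly null.
Apply the gliding hump argument to both at once. After passing to a subsequence,
we get successive finite intervals $I_n$ such that the restrictions $u_n$ and
$v_n$ of $y_n$ and $y_n^*$ to $I_n$ satisfy the following: $(u_n)$ is equivalent
to $(y_n)$, $(v_n)$ is equivalent to $(y_n^*)$, and $v_n(u_n)\geq\frac12$.

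Let $(z_n)_{n\in\Lambda}$ be as in the statement. It is dominated by
$(u_n)_{n\in\Lambda}$. Conversely, let $(\xi_n)_{n\in\Lambda}$ be finitely
supported. By unconditionality there are scalars $\eta_n$ with
$\|\sum\eta_ny_n^*\|\leq C$ and $\sum|\xi_n\eta_n|\geq\|\sum\xi_ny_n\|$, where $C$
does not depend on $\xi$. The functional $\sum|\eta_n||v_n|$ has norm bounded
independently of $\xi$, and its value at $\sum|\xi_n|z_n$ is at least
$D^{-1}\inf_n\nu_n(J_n)\cdot\|\sum\xi_ny_n\|$. Hence $(z_n)_{n\in\Lambda}$ is
equivalent to $(y_n)_{n\in\Lambda}$, and so to $(y_n)$.
\end{proof}


\section{Coding $\Sym(X)$ by an analytic set}

\begin{lem}
\label{l2} For every Banach space $X$ with a symmetric basis there is an analytic
set $A\subseteq\nn^\nn$ such that $\Sym(X)$ is isomorphic to $A/{\approx}$.
\end{lem}
\begin{proof}
A normalized sequence $x=(x_n)$ is a symmetric basis of $X$ if and only if its
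span is dense and there is $C$ such that
$\|\sum\pm\xi_nx_{\varphi(n)}\|\leq C\|\sum\xi_nx_n\|$ for all $\xi\in c_{00}$,
all signs and all permutations $\varphi$. The first condition is $G_\delta$ and
the second is $F_\sg$. So the normalized symmetric bases form a Borel subset $B$
of the Polish space $X^\nn$.

Let $(\xi^k)_k$ list the rational vectors in $c_{00}$ of supremum norm one, and
define a Borel map $\theta:B\to\nn^\nn$ by
\[ \theta(x)(k)=\Big\lceil\log\Big(1+\Big\|\sum_n\xi^k_nx_n\Big\|\Big)\Big\rceil. \]
For fixed $x\in B$ the norms in this formula are bounded away from $0$. Therefore
$x$ is dominated by $y$ if and only if $\theta(x)\preceq\theta(y)$. The set
$A=\theta(B)$ is as required.
\end{proof}

For the converse we put $A$ in a normal form. Let
$Q=\{a\in\nn^\nn:a(k)\leq k\text{ for all }k\}$. A \textit{labelled tree} is a
nonempty tree $T$ on $\nn$, each node of which lies on an infinite branch,
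together with a map $\tau:T\setminus\{\varnothing\}\to\nn$ such that
$\tau(t)\leq|t|$. Each $\beta\in[T]$ determines $a_\beta\in Q$ by
$a_\beta(k)=\tau(\beta|k)$, and we set $A_T=\{a_\beta:\beta\in[T]\}$. We call $T$
\textit{simple} if distinct branches have distinct first entries.
\begin{lem}
\label{l3} Let $A\subseteq\nn^\nn$ be nonempty and analytic. There is a labelled
tree $T$ such that $A_T/{\approx}$ is isomorphic to $A/{\approx}$ and every
element of $A_T$ is unbounded. If $A$ is countable, $T$ can be taken simple.
\end{lem}
\begin{proof}
Enumerate $\nn\times\nn$ as $(i_k,j_k)_k$ with $j_k\leq k$. For $a\in\nn^\nn$ put
\[ \tilde a(2k-1)=k \quad\text{and}\quad \tilde a(2k)=\min\{a(i_k),j_k\}. \]
The map $a\mapsto\tilde a$ is continuous, its values are unbounded elements of
$Q$, and $a\preceq b$ if and only if $\tilde a\preceq\tilde b$. So we may assume
that $A$ consists of unbounded elements of $Q$.

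Write $A$ as the first projection of $[T]$, where $T$ is a tree on $\nn\times\nn$
without terminal nodes. Let $\tau(t)$ be the first coordinate of the last entry
of $t$, and identify $\nn\times\nn$ with $\nn$. Then $A_T=A$. If
$A=\{a_n:n\in\nn\}$, take instead the tree whose branches are the sequences
$(n,1,1,\dots)$, and label the node of length $k$ on the $n$-th branch by $a_n(k)$.
\end{proof}


\section{The spaces $X_a$}

Throughout this section and the next we fix a labelled tree $T$ such that every
element of $A_T$ is unbounded. We identify a branch with the set of its nodes.
We also fix a family $\bb$ of subsets of $T$, of one of two kinds:
\begin{enumerate}
\item[(I)] $\bb=[T]$;
\item[(II)] $\bb=\{T\}$, in which case $T$ is assumed to be simple.
\end{enumerate}
The first will give Theorem \ref{t1} and the second Theorem \ref{t2}.

Enumerate $T$ as $(t_k)_{k\in\nn}$, without repetitions and so that every node
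comes after its proper initial segments. Then $|t_k|<k$. Let $m(t)$ be the first
entry of $t$ if $t\neq\varnothing$, and let $m(\varnothing)=1$. Define integers
\[ L_0=0,\qquad L_k=L_{k-1}+4k^2+L_{|t_k|}+k. \]

\noindent \textbf{Cells and slots.} A \textit{cell} of \textit{depth} $d\geq0$ is
a sequence $\ka=(k_1,\dots,k_d)$ in $\nn$ such that $k_{j+1}\leq|t_{k_j}|$ for
$j<d$. In particular $k_1>\dots>k_d$. Its \textit{nodes} are
$t_{k_1},\dots,t_{k_d}$. Its \textit{origin} and its \textit{level} are
\[ o(\ka)=\sum_{j=1}^d\big(L_{k_j-1}+4k_j^2\big) \quad\text{and}\quad
\mathrm{lev}(\ka)=\sum_{j=1}^d m(t_{k_j})\geq d. \]
Its \textit{rank} is $r(\ka)=|t_{k_d}|$ if $d\geq1$, and $r(\varnothing)=\infty$.
The cell occupies the interval $\Delta(\ka)=o(\ka)+[0,L_{r(\ka)}]$, where
$\Delta(\varnothing)=[0,\infty)$. For each integer $1\leq k\leq r(\ka)$, the part
$o(\ka)+[L_{k-1},L_k]$ of $\Delta(\ka)$ consists, from left to right, of
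\begin{enumerate}
\item[(i)] the \textit{slot} $S(\ka,k)=o(\ka)+[L_{k-1},L_{k-1}+4k^2]$ of $\ka$,
\item[(ii)] the interval $\Delta(\ka\con k)$, and
\item[(iii)] a \textit{gap} of length $k$.
\end{enumerate}
It follows that slots and gaps have pairwise disjoint interiors, and that every
origin is an endpoint of a slot.
\medskip

\noindent \textbf{The weights.} Let $a\in Q$. The \textit{height} of the slot
$S(\ka,k)$ is
\[ h=\begin{cases} a(k) & \text{if }\ka=\varnothing,\\
\big(\tau(t_{k_d}|k)-\mathrm{lev}(\ka)\big)_+ & \text{if }\ka=(k_1,\dots,k_d),\ d\geq1.
\end{cases} \]
Thus $h\leq k$, and
\begin{equation}
\label{e2} h>0\ \Rightarrow\ \mathrm{lev}(\ka)<k.
\end{equation}
Define $f_a:\rr\to[0,\infty)$ by
\[ f_a(y)=\Big(h-\frac{|y-c|}{2k}\Big)_+ \qquad (y\in S(\ka,k)), \]
where $c$ is the centre of the slot, and by $f_a=0$ off the slots. The function
$f_a$ vanishes at the endpoints of every slot and is $\frac12$-Lipschitz. It
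depends on $a$ only on the slots of the empty cell.

Let $\sg=(\sg_j)\in\bb^\nn$. A cell $(k_1,\dots,k_d)$ is \textit{$\sg$-active} if
$t_{k_j}\in\sg_j$ for all $j\leq d$. For a finitely supported probability measure
$\pi$ on $\bb^\nn$ put
\[ \omega_\pi(\ka)=\pi\big(\{\sg:\ka\text{ is $\sg$-active}\}\big)^{1/2}. \]
Note that $\omega_\pi(\varnothing)=1$ and that $\omega_\pi$ decreases when a cell
is extended. Define
\[ w_{a,\pi}(y)=1+\omega_\pi(\ka)\big(2^{f_a(y)}-1\big) \]
if $y$ lies in a slot of $\ka$, and $w_{a,\pi}(y)=1$ if $y$ lies in no slot.

For $0\leq\omega\leq1$ the map $h\mapsto\log(1-\omega+\omega2^h)$ is $1$-Lipschitz.
Hence $\log w_{a,\pi}$ is $\frac1{2k}$-Lipschitz on $S(\ka,k)$, and $w_{a,\pi}$ is
a weight. It equals $1$ at every origin.

Let $\rho_a$ and $\|\cdot\|_a$ be the functionals of \S 2 for the set of all the
weights $w_{a,\pi}$, with $a$ fixed. Let $X_a$ be the completion of $c_{00}$, and
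let $(e^a_i)$ be its unit vector basis. In case (II) there is only one $\pi$, so
$X_a$ is an Orlicz sequence space.
\begin{lem}
\label{l4} Let $a,b\in Q$.
\begin{enumerate}
\item[(a)] $X_a$ is superreflexive.
\item[(b)] $(e_i^a)$ is dominated by $(e_i^b)$ if and only if $a\preceq b$.
\item[(c)] If $a$ is unbounded, then $\sup_NN^{-1/2}\|e_1+\dots+e_N\|_a=\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $x_1,\dots,x_N\in c_{00}$ be disjointly supported with $\|x_j\|_a=1$, and
let $x$ be their sum. Then $\rho_a(x)\leq N$. Choose $\pi_j$ with
$\rho_{w_{a,\pi_j}}(x_j)\geq\frac12$, and let $\pi$ be the average of the $\pi_j$.
We have $\omega_\pi\geq N^{-1/2}\omega_{\pi_j}$, so
$w_{a,\pi}\geq N^{-1/2}w_{a,\pi_j}$ and $\rho_a(x)\geq\frac12N^{1/2}$. By \eqref{e1},
\[ \tfrac12N^{1/5}\leq\|x\|_a\leq N^{2/3}. \]
So $X_a$ contains neither the spaces $\ell_1^N$ nor the spaces $\ell_\infty^N$
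uniformly on disjoint vectors. A Banach lattice with this property is
superreflexive \cite[\S 1.f]{LT3}.

(b) If $a\leq b+C$ with $C\geq0$, then $w_{a,\pi}\leq2^Cw_{b,\pi}$ for every $\pi$,
and domination follows from \eqref{e1}. For the converse let $c_k=L_{k-1}+2k^2$ be
the centre of $S(\varnothing,k)$. Then $w_{a,\pi}(c_k)=2^{a(k)}$ for every $\pi$.
If $x$ has exactly $2^{2c_k-b(k)}$ nonzero coordinates, all equal to $2^{-c_k}$,
then $\rho_b(x)=1$ and $\rho_a(x)=2^{a(k)-b(k)}$. So domination forces $a\preceq b$.

(c) For $N=4^{c_k}$ we have $\rho_a\big(N^{-1/2}(e_1+\dots+e_N)\big)=2^{a(k)}$.
\end{proof}

The next lemma describes the weights to the right of an origin.
\begin{lem}
\label{l5} Let $a\in Q$, let $\ka=(k_1,\dots,k_d)$ be a cell with $d\geq1$, and
write $o=o(\ka)$ and $t=t_{k_d}$. Let $\beta$ be a branch through $t$ and let
$b=a_\beta$.
\begin{enumerate}
\item[(a)] Let $\pi'$ be the image of $\pi$ under the map that deletes the first
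$d$ coordinates. Then
\[ w_{a,\pi}(o+y)\leq w_{b,\pi'}(y)\qquad (0\leq y\leq L_{|t|}). \]
\item[(b)] Let $\sg_1,\dots,\sg_d\in\bb$ satisfy $t_{k_j}\in\sg_j$ for $j\leq d$.
Given $\pi'$, let $\pi$ be its image under the map that puts $\sg_1,\dots,\sg_d$
in front of a sequence. Then
\[ w_{a,\pi}(o+y)\geq2^{-\mathrm{lev}(\ka)}\,w_{b,\pi'}(y)\qquad (0\leq y\leq L_{|t|}). \]
\item[(c)] For every $\pi$ and $0\leq y\leq k_d$ we have
$w_{a,\pi}(o+y)\leq1+\omega_\pi(\ka)\,2^{y/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Origins and levels are additive under concatenation of cells. Hence translation
by $o$ maps the slots $S(\lambda,k)$ contained in $[0,L_{|t|}]$ onto the slots
contained in $\Delta(\ka)$, and it sends $S(\lambda,k)$ to $S(\ka\con\lambda,k)$.
Also $\tau(t|k)=b(k)$ for $k\leq|t|$. Comparing heights, we get
\[ f_a(o+y)=\big(f_b(y)-\mathrm{lev}(\ka)\big)_+\qquad (0\leq y\leq L_{|t|}). \]
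In (a) we have $\omega_\pi(\ka\con\lambda)\leq\omega_{\pi'}(\lambda)$, and in (b)
we have equality. Both estimates follow.

In (c), the point $o+y$ lies in $\Delta(\ka)$ or in the gap that follows it. So
either it is interior to no slot, or it lies in a slot of a cell $\ka'$ extending
$\ka$. It remains to note that $\omega_\pi(\ka')\leq\omega_\pi(\ka)$ and
$f_a(o+y)\leq y/2$.
\end{proof}

\begin{lem}
\label{l6} If $a,b\in A_T$, then $X_a$ and $X_b$ are isomorphic.
\end{lem}
\begin{proof}
Let $b=a_\beta$ and let $m$ be the first entry of $\beta$. For $n\in\nn$ let
$\ka_n$ be the cell of depth one whose node is $\beta|n$. It has rank $n$ and
level $m$. Let $o_n=o(\ka_n)$. Choose successive vectors $z_n\in X_a$, where $z_n$
has exactly $4^{o_n}$ nonzero coordinates, all equal to $2^{-o_n}$. Then
$\|z_n\|_a=1$, and for $\xi\in c_{00}$
\[ \rho_a\Big(\sum\xi_nz_n\Big)=\sup_\pi\sum_{n\in\supp\xi}|\xi_n|^2\,
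w_{a,\pi}\Big(o_n+\log\frac1{|\xi_n|}\Big). \]
Assume that $\max|\xi_n|\leq1$. The $n$-th term of this sum, and the $n$-th term
of each sum defining $\rho_b(\xi)$, are at most $|\xi_n|^{3/2}$. So in either sum
the terms with $|\xi_n|<2^{-L_n}$ contribute at most $1$. To the other terms we
apply Lemma \ref{l5}(a) and (b), with $\sg_1$ a member of $\bb$ containing $\beta$.
We obtain
\[ 2^{-m}\big(\rho_b(\xi)-1\big)\leq\rho_a\Big(\sum\xi_nz_n\Big)\leq\rho_b(\xi)+1. \]
The assumption $\max|\xi_n|\leq1$ holds whenever $\|\xi\|_b\leq1$ or
$\|\sum\xi_nz_n\|_a\leq1$. By \eqref{e1}, $(z_n)$ is equivalent to $(e_n^b)$.

Blocks with constant coefficients of a symmetric basis span a complemented
subspace \cite[Proposition 3.a.4]{LT2}. So $X_b$ is isomorphic to a complemented
subspace of $X_a$, and vice versa. Both spaces are isomorphic to their squares,
and Pe{\l}czy\'nski's decomposition method completes the proof.
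\end{proof}


\section{Proofs of Theorems \ref{t1} and \ref{t2}}

It remains to show that $X_a$ has no symmetric bases other than those given by
Lemma \ref{l6}.
\begin{prop}
\label{p1} Let $a\in A_T$. Every seminormalized subsymmetric basis of $X_a$ is
equivalent to $(e_i^b)$ for some $b\in A_T$.
\end{prop}
\begin{proof}
Let $(y_n)$ be such a basis. We first observe that it cannot have the following
property.
\begin{enumerate}
\item[(H)] There is $C$ such that $\|x_1+\dots+x_N\|_a\leq C\sqrt N$ for every
finite normalized block sequence $x_1,\dots,x_N$ of $(y_n)$.
\end{enumerate}
Indeed, $(e_i^a)$ is weakly null, so it has a subsequence equivalent to a
normalized block sequence of $(y_n)$. Thus (H) would contradict Lemma \ref{l4}(c).

Let $u_n$, $v_n$ and $\nu_n$ be given by Lemma \ref{l1}. For $i\in\supp u_n$ put
$p_n(i)=\log(1/|u_n(i)|)$. For $R\in\nn$ and $d\geq0$, let $E_{d,R}$ be the set of
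reals within distance $R$ of the origin of a cell of depth $d$ and level at most
$R$. Let $E_R=\bigcup_{d\leq R}E_{d,R}$. Since the depth of a cell is at most its
level, $E_R$ accounts for all cells of level at most $R$.
\medskip

\noindent \textsc{Claim 1.} \textit{There are $d$ and $R$ such that
$\limsup_n\nu_n(\{i:p_n(i)\in E_{d,R}\})>0$.}
\medskip

\noindent \textit{Proof of Claim 1.} Suppose not. Then there are $R_n\to\infty$
such that the sets $J_n=\{i:p_n(i)\notin E_{R_n}\}$ satisfy $\nu_n(J_n)\geq\frac14$
for large $n$. Let $z_n$ be the restriction of $|u_n|$ to $J_n$. By Lemma \ref{l1},
a tail of $(z_n)$ is equivalent to $(y_n)$.

Let $K\in\nn$, $R\geq L_K+K$ and $p\notin E_R$. Suppose that a slot $S(\ka,k)$ of
positive height meets $[p-K,p+K]$. Then $|p-o(\ka)|\leq L_k+K$, and
$\mathrm{lev}(\ka)<k$ by \eqref{e2}. Since $p\notin E_R$, this forces $k>K$. So
$\log w_{a,\pi}$ is $\frac1{2K}$-Lipschitz on $[p-K,p+K]$, and
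\begin{equation}
\label{e3} w_{a,\pi}(y)\leq2\,w_{a,\pi}(y')\quad\text{for all }\pi\text{ and all }
y,y'\in[p-K,p+K].
\end{equation}

Now let $x_l=\sum_{j\in F_l}\xi_jy_j$ $(l\leq N)$ be a normalized block sequence,
and put $x_l^n=\sum_{j\in F_l}\xi_jz_{n+j}$. For large $n$ we have
$\rho_a(x_l^n)\leq C_0$, where $C_0$ does not depend on the block sequence. Apply
\eqref{e3} with $K\geq\log N+\max_{\xi_j\neq0}\big|\log|\xi_j|\big|$. For large $n$
it gives
\[ \rho_a(N^{-1/2}x_l^n)\leq\frac2N\,\rho_a(x_l^n)\leq\frac{2C_0}{N}. \]
Hence $\rho_a\big(N^{-1/2}\sum_lx_l^n\big)\leq2C_0$. This yields (H), a
contradiction. \hfill $\lozenge$
\medskip

Let $d$ be the least integer for which Claim 1 holds with some $R$, and fix such
an $R$. After passing to a subsequence, the sets $J_n=\{i:p_n(i)\in E_{d,R}\}$
satisfy $\inf_n\nu_n(J_n)>0$. For $i\in J_n$ choose a cell $\ka_n(i)$ of depth $d$
and level at most $R$ with $|p_n(i)-o(\ka_n(i))|\leq R$. We shrink the sets $J_n$
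twice, keeping $\inf_n\nu_n(J_n)>0$ after dropping finitely many $n$.

First, $\sum_i|u_n(i)|^2\leq\rho_a(u_n)$ is bounded. So, for a small enough
$\delta_0>0$, we may discard the indices $i$ with $|v_n(i)|<\delta_0|u_n(i)|$.

Second, suppose that $d\geq1$. If the last entry of $\ka_n(i)$ is at most $K$,
then $p_n(i)\in E_{d-1,R+L_K}$. By the minimality of $d$, for each fixed $K$ the
$\nu_n$-measure of these indices tends to $0$. So we may discard them, with $K$
tending slowly to infinity.

Define $z_n$ by $z_n(i)=2^{-o(\ka_n(i))}$ for $i\in J_n$ and $z_n(i)=0$ otherwise.
For $J\subseteq J_n$ let $\mu_n(J)=\sum_{i\in J}z_n(i)^2$. The following hold.
\begin{enumerate}
\item[(P1)] The sequence $(z_n)$ is equivalent to $(y_n)$, and there is $C\geq1$
with $C^{-1}\leq\mu_n(J_n)\leq C$ for all $n$.
\item[(P2)] Let $\Lambda$ be infinite and let $J_n'\subseteq J_n$ satisfy
$\inf_{n\in\Lambda}\mu_n(J_n')>0$. Then the restrictions of $z_n$ to $J_n'$
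$(n\in\Lambda)$ form a sequence equivalent to $(y_n)$.
\item[(P3)] If $d\geq1$, the least entry of the cells $\ka_n(i)$ $(i\in J_n)$ tends
to infinity with $n$.
\end{enumerate}
Property (P1) follows from Lemma \ref{l1} and the equality $\rho_a(z_n)=\mu_n(J_n)$,
which holds because all our weights equal $1$ at origins. Property (P2) follows
from Lemma \ref{l1}, since $\nu_n(J)\geq\delta_04^{-R}\mu_n(J)$ for $J\subseteq J_n$.
Property (P3) holds because the entries of a cell decrease.

If $d=0$, then $z_n$ is the indicator function of $J_n$. Applying (P2) to
singletons, we see that $(y_n)$ is equivalent to $(e_i^a)$. From now on $d\geq1$.
\medskip

\noindent \textit{Case 1. There are $\sg\in\bb^\nn$, $\beta\in[T]$ and $c>0$ such
that, for infinitely many $n$, the set $J_n'$ of all $i\in J_n$ for which
$\ka_n(i)$ is $\sg$-active and has its last node on $\beta$ satisfies
$\mu_n(J_n')\geq c$.}

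Let $b=a_\beta$. For these $n$ let $z_n'$ be the restriction of $z_n$ to $J_n'$.
By (P2), $(z_n')$ is equivalent to $(y_n)$. By (P3), the last nodes of the cells
$\ka_n(i)$ $(i\in J_n')$ leave every finite set. As they lie on $\beta$, their
lengths tend to infinity.

Let $\xi=(\xi_1,\dots,\xi_N)$ satisfy $\|\xi\|_b=1$, so that $|\xi_j|\leq1$. Let
$x=\sum_j\xi_jz'_{n_j}$ with $n_1<\dots<n_N$. Then
\[ \rho_a(x)=\sup_\pi\sum_{j\in\supp\xi}|\xi_j|^2\sum_{i\in J'_{n_j}}z_{n_j}(i)^2\,
w_{a,\pi}\Big(o(\ka_{n_j}(i))+\log\frac1{|\xi_j|}\Big). \]
If $n_1$ is large, Lemma \ref{l5}(a) and (b) apply to every term. In (b) the same
$\sg_1,\dots,\sg_d$ serve for all the cells. Since $\rho_b(\xi)=1$, we get
\[ c\,2^{-R}\leq\rho_a(x)\leq C. \]
These bounds do not depend on $\xi$. By \eqref{e1} and subsymmetry, $(y_n)$ is
equivalent to $(e_i^b)$, as desired.
\medskip

\noindent \textit{Case 2. Case 1 fails.} We show that this is impossible.

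Suppose that $\bb$ is of kind (II). Then every cell is active. For large $n$ the
last node of $\ka_n(i)$ is nonempty, and its first entry is at most $R$. Since $T$
is simple, this node lies on one of at most $R$ branches. By (P1) and the
pigeonhole principle, Case 1 holds.

So $\bb=[T]$. For $\sg\in\bb^\nn$ put
\[ \phi_n(\sg)=\mu_n\big(\{i\in J_n:\ka_n(i)\text{ is $\sg$-active}\}\big)\leq C. \]
The failure of Case 1 with $\beta=\sg_d$ means that $\phi_n(\sg)\to0$ for every $\sg$.
\medskip

\noindent \textsc{Claim 2.} \textit{For every $\delta>0$ there is an infinite set
$\Lambda$ such that, for each $\sg$, the inequality $\phi_n(\sg)>\delta$ holds for
at most one $n\in\Lambda$.}
\medskip

\noindent \textit{Proof of Claim 2.} Suppose not. By Ramsey's theorem there is an
infinite set $\Lambda$ such that for all $n<n'$ in $\Lambda$ some $\sg^{n,n'}$
satisfies $\phi_n(\sg^{n,n'})>\delta$ and $\phi_{n'}(\sg^{n,n'})>\delta$. Let
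$\mathbf{t}_n(i)\in T^d$ be the tuple of nodes of $\ka_n(i)$, and extend
$\sqsubseteq$ to $T^d$ coordinatewise. By (P3) we may assume the following.
\begin{enumerate}
\item[($*$)] If $n<n'$ are in $\Lambda$, no node of a cell $\ka_{n'}(i')$ is an
initial segment of a node of a cell $\ka_n(i)$.
\end{enumerate}
Let $q(n,n')\in T^d$ be the least upper bound of the tuples $\mathbf{t}_n(i)$ for
which $\ka_n(i)$ is $\sg^{n,n'}$-active. Its $j$-th coordinate lies on the branch
$\sg_j^{n,n'}$ and is a node of one of these cells. For fixed $n$ there are
finitely many possibilities for $q(n,n')$. After diagonalizing, we may therefore
assume that $q(n,n')=q_n$ does not depend on $n'$.

If $\ka_{n'}(i)$ is $\sg^{n,n'}$-active, then each coordinate of
$\mathbf{t}_{n'}(i)$ is comparable with the corresponding coordinate of $q_n$. By
($*$) it extends that coordinate. Thus, for $n<n'$ in $\Lambda$,
\begin{equation}
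\label{e4} \mu_n\big(\{i:\mathbf{t}_n(i)\sqsubseteq q_n\}\big)>\delta
\quad\text{and}\quad
\mu_{n'}\big(\{i:q_n\sqsubseteq\mathbf{t}_{n'}(i)\}\big)>\delta.
\end{equation}
By Ramsey's theorem again, we may assume that $q_n\sqsubseteq q_{n'}$ holds either
for all $n<n'$ in $\Lambda$ or for none.

In the first case, by ($*$), the $j$-th coordinates of the $q_n$ increase strictly
and so determine a branch $\sg_j$. Let $\sg\in\bb^\nn$ begin with
$\sg_1,\dots,\sg_d$. The first inequality in \eqref{e4} gives $\phi_n(\sg)>\delta$
for all $n\in\Lambda$, a contradiction.

In the second case, by ($*$), any two of the $q_n$ are incomparable in some
coordinate, so they have no common extension. For fixed $n'$, the sets in the
second inequality of \eqref{e4} are then pairwise disjoint as $n<n'$ varies. For
large $n'$ this contradicts $\mu_{n'}(J_{n'})\leq C$. \hfill $\lozenge$
\medskip

Let $\xi_1,\dots,\xi_N$ satisfy $\sum|\xi_j|^2=1$, and let $\Lambda$ be given by
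Claim 2 for $\delta=1/N$. By (P3) we can choose $n_1<\dots<n_N$ in $\Lambda$ such
that all entries of all the cells $\ka_{n_j}(i)$ exceed
$\max_{\xi_j\neq0}\log(1/|\xi_j|)$. Put $x=\sum_j\xi_jz_{n_j}$. For every $\pi$,
Lemma \ref{l5}(c) and two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\rho_{w_{a,\pi}}(x) &\leq C+\sum_j|\xi_j|^{3/2}\sum_{i\in J_{n_j}}z_{n_j}(i)^2\,
\omega_\pi(\ka_{n_j}(i))\\
&\leq C+C^{1/2}\sum_j|\xi_j|^{3/2}\Big(\int\phi_{n_j}\,d\pi\Big)^{1/2}\\
&\leq C+C^{1/2}\Big(\sum_j|\xi_j|^3\Big)^{1/2}\Big(\int\sum_j\phi_{n_j}\,d\pi\Big)^{1/2}.
\end{align*}
By the choice of $\Lambda$ we have $\sum_j\phi_{n_j}\leq C+1$ everywhere. Hence
$\rho_a(x)\leq2C+1$. On the other hand, $\rho_a(x)\geq\sum_i|x(i)|^2\geq C^{-1}$.
By (P1) and subsymmetry, $(y_n)$ is equivalent to the unit vector basis of
$\ell_2$. So (H) holds, and this contradiction finishes the proof.
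\end{proof}

Fix $a\in A_T$. By Lemma \ref{l6}, each $(e_i^b)$ with $b\in A_T$ is equivalent to
a symmetric basis of $X_a$, and by Proposition \ref{p1} there are no others.
Together with Lemma \ref{l4}(b), this shows that for both kinds of $\bb$
\begin{equation}
\label{e5} \Sym(X_a)\ \text{ is isomorphic to }\ A_T/{\approx}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
The implication (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(3) is Lemma
\ref{l2}. Assume (3), take $T$ from Lemma \ref{l3}, and let $\bb=[T]$. Then (2)
follows from \eqref{e5} and Lemma \ref{l4}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $P$ be nonempty and countable, and identify $P\times\nn$ with $\nn$. For
$x\in P$ put $a_x(y,j)=j$ if $y\leq x$, and $a_x(y,j)=1$ otherwise. Then
$a_x\preceq a_{x'}$ if and only if $x\leq x'$. Lemma \ref{l3}, applied to
$\{a_x:x\in P\}$, gives a simple labelled tree $T$ such that $A_T/{\approx}$ is
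isomorphic to $P$. Let $\bb=\{T\}$ and $a\in A_T$. Then $X_a$ is a superreflexive
Orlicz sequence space, and \eqref{e5} applies.
\end{proof}


\section{Proof of Corollary \ref{c1}}

We use two results on an $F_\sg$ quasi-order of a Polish space.
\begin{enumerate}
\item[(i)] If the associated equivalence relation has uncountably many classes,
then there is a perfect set of pairwise inequivalent points.
\item[(ii)] If there is a strictly monotone sequence of length $\omega_1$, then
there is a perfect set of pairwise incomparable points.
\end{enumerate}
These are special cases of theorems of J. H. Silver \cite{Si} and of L. Harrington
and S. Shelah (see \cite{HMS}). Direct proofs of both are given in \cite[\S 2]{D},
and we apply them as is done there.

Let $A$ be given by Lemma \ref{l2}, and let $\Phi:\nn^\nn\to A$ be a continuous
surjection. The relation $\Phi(\alpha)\preceq\Phi(\alpha')$ is an $F_\sg$
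quasi-order on $\nn^\nn$ whose quotient is isomorphic to $\Sym(X)$. So (i) gives
the first assertion of (a), and (ii) gives (b).

The countable values in (a) are attained by Theorem \ref{t2}. The Orlicz spaces of
Lindenstrauss and Tzafriri mentioned in the introduction have uncountably many
symmetric bases, and hence $2^{\aleph_0}$ of them.

For (c), put $a_r(k)=\lceil2^rk\rceil$ for $r\in\rr$. The map $r\mapsto a_r$ is
Borel, and $a_r\preceq a_s$ if and only if $r\leq s$. It sends analytic sets to
analytic sets, so Theorem \ref{t1} applies. \hfill $\square$

\begin{rem}
C. Rosendal \cite{Ro} proved that every $K_\sg$ quasi-order on a Polish space is
Borel reducible to $\preceq$. Conversely, $\preceq$ is $K_\sg$ on the compact set
$Q$ of \S 3. So Theorem \ref{t1} can be restated as follows: the posets $\Sym(X)$
are exactly the quotients of the restrictions of $K_\sg$ quasi-orders to nonempty
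analytic sets.
\end{rem}

\begin{rem}
In case (I) the norm of $X_a$ is defined by a supremum of Orlicz modulars, and the
restriction to branches is what makes Case 2 of Proposition \ref{p1} impossible.
We do not know which uncountable partially ordered sets are of the form
$\Sym(\ell_M)$ for a single Orlicz function $M$.
\end{rem}


\end{document}
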